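# Percolation crossover of the anomalous exponent of electric transport in the disorder model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the time dependence of the anomalous exponent of the two-dimensional disorder model at low temperature, with quenched site energies. Consider nearest-neighbour Miller–Abrahams hopping on the triangular lattice, with an exponential density of states of width $k_BT_c$. We prove that, as $T/T_c\to0$, the mean-square displacement grows with exponent $(96/91)\,T/T_c$ until $\ln t\simeq(91/36)(T_c/T)\ln(T_c/T)$. Afterwards the exponent is $T/T_c$, and the amplitude is enhanced by $(T_c/T)^{5/36}$. The same theorem covers the Gaussian density of states. The results hold to logarithmic accuracy and replace the earlier proposal that the exponent is $T/T_c$ times the number of effective neighbours.

## I. Introduction

Carriers in amorphous and organic semiconductors move by hopping between localized states. Their spreading is often subdiffusive, $\langle x^2\rangle\sim t^\alpha$, which produces long tails in time-of-flight signals [1]. A continuous-time random walk reproduces these tails but takes $\alpha$ as an input. The multiple trapping model (MTM) gives $\alpha=T/T_c$ for an exponential density of states (DOS) [2].

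The disorder model [3,4] also retains the spatial arrangement of the sites. Transport-energy arguments again give $T/T_c$ [5]. For closely related trap and conductance models, fractional kinetics has been proved at fixed temperature as $t\to\infty$ [6]. Egami, Suzuki and Watanabe [7] instead obtained $\alpha(t)=N_R(t)T/T_c$, where $N_R(t)$ counts the effective neighbours. They concluded that $\alpha$ increases to 1 and is insensitive to the spatial dimension.

Percolation offers another approach. Newman and Stein [8] showed that, in the limit of strong disorder, a walker visits sites in the order of invasion percolation. The correlation length of a strongly disordered resistor network was identified in Ref. [9]. To our knowledge, the displacement at a given time has not been determined in the joint limit of low temperature and long time that connects these regimes.

We solve this problem on the triangular lattice. The exponent does depend on time and on spatial structure, but it is governed by the percolation cluster on which the carrier moves.

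We first define the model and prove matching lower and upper bounds on the displacement. We then compare the result with Ref. [7] and with the MTM. The work is entirely analytical.

## II. Theory

### Model

The sites form a triangular lattice of spacing $a$. A carrier starts at the origin and hops to a nearest neighbour at the rate

$$\nu_{xy}=K\,e^{-\max(E_y-E_x,\,0)/k_BT},\qquad K=\nu_0e^{-2\xi a}.$$

The site energies are independent and frozen. We measure time in units of $1/K$ and length in units of $a$. Energies are measured from their median, in units of the DOS width $k_BT_c$. Put $\theta=T/T_c$.

We assume that the distribution function $F$ of the energy is continuous and has a continuous positive density near 0. We also assume that, for some $\beta,q>0$ and $h\to\infty$,

$$-\ln F(-h)\sim\beta h^q,\qquad 1-F(h)\le F(-h).\tag{1}$$

This covers the exponential DOS, $F(-h)=e^{-h}/2$, and the Gaussian DOS, for which $k_BT_c$ is the standard deviation.

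The labels $U_x=F(E_x)$ are uniform on $(0,1)$. Write

$$\tau_x=\tau(U_x)=e^{-E_x/\theta},\qquad c_{xy}=\min(\tau_x,\tau_y),$$

so that the hopping rate is $c_{xy}/\tau_x$. Throughout, $C$ and $\kappa$ denote positive constants. We have $\tau(1/2)=1$ and, for $p<p'$ near $1/2$,

$$e^{-C(p'-p)/\theta}\le\tau(p')/\tau(p)\le e^{-\kappa(p'-p)/\theta}.\tag{2}$$

We use oblique coordinates with the maximum norm, and write $B(x,r)$ for the box of radius $r$ and $B(r)=B(0,r)$. The carrier position is $X_t$. The symbol $P_x$ refers to a carrier started at $x$ in a fixed landscape, while $\mathbb P$ and $\langle\cdot\rangle$ also average over landscapes.

Define

$$h=\theta\ln t,\qquad n=\frac1{F(-h)},\qquad \ell=\theta^{-4/3},\qquad V(r)=r^2\min(r,\ell)^{-5/48},$$

and let $R_*$ solve $V(R_*)=n$. Thus one site in $n$ is deep enough to hold the carrier for a time $t$. The function $V(r)$ will count the accessible sites within distance $r$.

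**Theorem.** *Let $\theta\to0$ and $t\to\infty$ with $n=\theta^{-b+o(1)}$, where $b>0$ is fixed. For every $\lambda>0$,*

$$\mathbb P\big(|X_t|\le\theta^{\lambda}R_*\big)\to0,\tag{3}$$

*and, for small $\theta$ and all $k\ge1$,*

$$\mathbb P\Big(\max_{t'\le t}|X_{t'}|\ge k\,\theta^{-\lambda}R_*\Big)\le Ce^{-\kappa k}.\tag{4}$$

### Percolation input

A site is *$p$-open* if $U_x\le p$, and *$p$-closed* otherwise. For small $\delta>0$ put $p_\pm=1/2\pm\delta$, and let $L=L(\delta)$ be the correlation length at $p_\pm$. Let $\pi(r)$ and $\pi_4(r)$ be the critical one-arm and alternating four-arm probabilities. Besides the Harris–FKG inequality, we use three published results.

* **P1** [10,11]. We have $\pi(r)=r^{-5/48+o(1)}$, $L(\delta)=\delta^{-4/3+o(1)}$ and $\delta L^2\pi_4(L)\asymp1$. On scales $r\le CL$, at both levels $p_\pm$, rectangles of bounded aspect ratio are crossed with probability at least $\kappa$, and the one-arm probability is $\asymp\pi(r)$. The infinite $p_+$-open cluster has density $\asymp\pi(L)$.
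* **P2** [10]. A given site starts a $p_-$-open path reaching distance $r$ with probability at most $Ce^{-\kappa r/L}$. The same holds for $p_+$-closed paths.
* **P3** [12]. With probability at most $C\pi_4(L)$, four disjoint arms, alternately $p_+$-open and $p_-$-closed, run from the neighbours of $x$ to $\partial B(x,L)$.

Call $x$ *important* if it has the arms in P3 and $p_-<U_x\le p_+$. Then

$$\mathbb P(x\text{ is important})\le C/L^2.\tag{5}$$

Fix a small $\varepsilon>0$ and put $m=\theta^{-\varepsilon}$. A quantity is *polynomial* if it is at most $\theta^{-C}$, and *negligible* if it is smaller than every power of $\theta$. We write "w.o.p." (with overwhelming probability) when the failure probability is negligible. All length scales in the proof are polynomial, so union bounds over positions preserve this property. Rounding to integers is suppressed.

A *trap* is a site with $E_x\le-h-1$. By Eq. (1), traps have density $1/n_1$ with $n_1=nm^{o(1)}$. Given the open sets at finitely many levels near $1/2$, the sites open at the lowest level are traps independently, each with probability at least $1/n_1$.

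For $r\ge m^{1/2}L(\delta)$, w.o.p. the annulus $B(x,2r)\setminus B(x,r)$ contains a *$\delta$-grounded circuit*. This is a $p_+$-open circuit around $B(x,r)$ that is joined to a trap by a $p_+$-open path of polynomial length. Indeed, P2 and planar duality give the circuit and an open path of $mn_1$ sites leading from it. That path misses all traps with probability at most $e^{-m}$.

### Network estimates

Kill the carrier at an independent exponential time $\zeta$ of mean $t$. Put

$$\psi_{t'}(x,y)=P_x(X_{t'}=y)/\tau_y,\qquad g(x,y)=\int_0^\infty e^{-t'/t}\psi_{t'}(x,y)\,dt'.$$

Then $g(z,z)$ is the resistance from $z$ to ground in the network with bond conductances $c_{xy}$ and conductances $\tau_x/t$ to ground. Also $g(z,x)\le g(z,z)$.

A trap has $\tau_x/t\ge e^{1/\theta}$. Hence, if $z$ is joined to a trap by a $p$-open path of polynomial length, with $p$ near $1/2$, then

$$g(z,z)\le\theta^{-C}/\tau(p).\tag{6}$$

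Starting from $z$, the expected number of crossings of a bond $xy$ before $\zeta$ is at most $2c_{xy}g(z,z)$. With Eq. (2), this gives the following.

**Barrier estimate.** *Let $z$ be as in Eq. (6), and let $p'\ge p+m\theta$ be near $1/2$. Fix polynomially many bonds, each with a $p'$-closed endpoint. The probability that a carrier started at $z$ crosses any of them before $\zeta$ is negligible.*

By reversibility, $\psi_t(0,x)^2\le\psi_t(0,0)\psi_t(x,x)$, and $\psi_t(x,x)$ decreases with $t$. Therefore

$$P_0(X_t=x)\le\frac{2\tau_x}{t}\sqrt{g(0,0)\,g(x,x)}.\tag{7}$$

### Lower bound

Fix a small $\eta>0$, and take $6\varepsilon<b(\eta/2)^q$. By Eq. (1), with probability tending to 1, all energies in $B(2m^3)$ are at most $\eta h/2$. Moreover, w.o.p. an $m^{-3/4}$-grounded circuit lies in $B(2m^3)\setminus B(m^3)$. On these events,

$$g(x,x)\le\theta^{-C}e^{\eta h/2\theta}\tag{8}$$

for all $|x|\le m^3$.

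For $m^3<|x|\le R_*$, put $d=\min(|x|,\ell)$ and $\delta=(m^2/d)^{3/4}$. Then $\delta\ge m\theta$ and $L(\delta)=d\,m^{-2+o(1)}$. W.o.p. there is a $\delta$-grounded circuit $\Gamma$ in $B(x,d/2)\setminus B(x,d/4)$, and it separates $x$ from the origin. Call $x$ *attached* if a $(1/2+2\delta)$-open path joins it to $\Gamma$.

If $x$ is not attached, the carrier can reach it only by hitting $\Gamma$ and then crossing a bond inside $\Gamma$ with a $(1/2+2\delta)$-closed endpoint. Since $\zeta>t$ with probability $1/e$, the barrier estimate makes $P_0(X_t=x)$ negligible.

If $x$ is attached, Eq. (6) shows that Eq. (8) holds for it too. By Eq. (7), $P_0(X_t=x)$ is then negligible unless $E_x\le-(1-\eta)h$. The same conclusion holds for $|x|\le m^3$.

Attachment requires a $(1/2+2\delta)$-open arm from a neighbour of $x$ to distance $d/4$. This event is independent of $E_x$, and its probability is at most $C\pi(L(2\delta))\le m\,d^{-5/48}$. For $0<|x|\le m^3$ the last expression exceeds 1. Summing over $x$ gives, for $1\le r\le R_*$,

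$$\mathbb P(|X_t|\le r)\le o(1)+Cm\,V(r)\,n^{-(1-\eta)^q+o(1)}.$$

It suffices to treat small $\lambda$. For $r=\theta^\lambda R_*$ we have $V(r)\le\theta^\lambda n$. Choosing first $\eta$ and then $\varepsilon$ small proves Eq. (3).

### Reduction of the upper bound

Call $B(z,R')$ *good* if, from each of its sites, the carrier leaves $B(z,10R')$ before $\zeta$ with probability at most $9/10$. This depends only on the labels in $B(z,10R'+1)$.

Suppose that a box is good with probability tending to 1, and cover the plane by such boxes with centres in $2R'\mathbb Z^2$. There are at most $8^k$ self-avoiding chains of $k$ adjacent boxes from the origin, and the dependence between boxes has finite range. So, except with probability $e^{-k}$, every such chain contains at least $k/2$ good boxes.

To travel a distance $CkR'$, the carrier must therefore enter a good box and leave its enlargement at least $\kappa k-1$ times in succession. The strong Markov property, and $\zeta>t$ with probability $1/e$, give

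$$\mathbb P\Big(\max_{t'\le t}|X_{t'}|\ge kR'\Big)\le Ce^{-\kappa k}.\tag{9}$$

Equation (4) thus follows if $B(R')$ is good with probability tending to 1 for some $R'\le m^CR_*$, with $C$ independent of $\varepsilon$.

We prepare two geometric facts. The first adapts the reduction to pivotal sites used in Ref. [12].

**Pruning.** *Let $\gamma$ be a $p_+$-open path meeting two connected $p_+$-open sets $A_1,A_2$, each of diameter greater than $2L$. Then $A_1$ and $A_2$ are joined by a path whose interior sites are either $p_-$-open or important sites of $\gamma$.*

To see this, let $\omega$ consist of $A_1$, $A_2$ and all $p_-$-open sites. Choose a minimal $W\subset\gamma\setminus\omega$ such that $\omega\cup W$ connects $A_1$ to $A_2$. Deleting any $x\in W$ leaves $A_1$ and $A_2$ in distinct clusters. Both are adjacent to $x$ and both leave $B(x,L)$, so they supply two $p_+$-open arms. By duality, two arms outside $\omega\cup W$ separate them, and these are $p_-$-closed. Hence $x$ is important, which proves the claim.

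Note that each maximal $p_-$-open stretch of the interior of the pruned path is adjacent to $\gamma\cup A_1\cup A_2$.

**Rich boxes.** For $s\le L$, call $B(z,9s)$ *rich* if it contains a $p_-$-open circuit around $B(z,s)$ whose cluster within $B(z,9s)$ has at least $s^{91/48}/m$ sites. Then

$$\mathbb P(\text{rich})\ge m^{-o(1)}.\tag{10}$$

Indeed, let $Y$ count the sites of $B(z,s)$ joined to $\partial B(z,9s)$ by $p_-$-open paths. By P1,

$$\langle Y\rangle\ge s^{91/48}m^{-o(1)},\qquad \langle Y^2\rangle\le\sum_{x,y\in B(z,s)}\pi(|x-y|/3)^2\le s^{91/24}m^{o(1)}.$$

The Paley–Zygmund inequality gives $Y\ge\langle Y\rangle/2$ with probability at least $m^{-o(1)}$. Adding the circuit by P1 and FKG proves Eq. (10).

### Upper bound for $b<91/36$

Here $R_*=n^{48/91}$. Choose

$$s=mR_*,\qquad\delta=(m^5s)^{-3/4},\qquad L=L(\delta)=m^{5+o(1)}s,\qquad R'=mL.$$

For small $\varepsilon$ we have $\delta\ge2m\theta$. A rich box of scale $s$ has a trap in the cluster of its circuit with conditional probability at least $1/2$.

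*Large clusters contain traps.* We claim that w.o.p. every $p_-$-open cluster of diameter at least $m^2s$ that meets $B(10R')$ contains a trap. Related volume estimates appear in Refs. [12,13].

Such a cluster crosses one of polynomially many rectangles of size $(m^2s/2)\times m^2s$ in the short direction, say from left to right. Let $\gamma_1$ be the lowest open crossing, and let $\gamma_{k+1}$ be the lowest one strictly above $\gamma_k$. Every open crossing meets some $\gamma_k$.

Condition on $\gamma_k=\gamma$. In the vertical strip containing the rectangle, the labels above $\gamma$ are still independent and uniform. Form an auxiliary configuration by resampling the labels on and below $\gamma$.

Take $\kappa m^2$ vertical bands of width $18s$, spaced by $100s$ and at least $50s$ from the sides. In each band, let $w$ be the highest site of $\gamma$. Let $z$ lie on the midline of the band, at height $10s$ above $w$. In the auxiliary configuration, require that:

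* $B(z,9s)$ is rich, with a trap in the cluster of its circuit;
* there is an open circuit around $w$ in $B(w,40s)\setminus B(w,20s)$;
* there is an open path from $B(z,s)$ to $\partial B(w,40s)$.

By Eq. (10), P1 and FKG, these hold together with probability at least $1/m$, independently in different bands. When they hold, a trap above $\gamma$ is joined to $\gamma$ within $B(w,40s)$. Until this connection first hits $\gamma$, it uses only original labels. So the cluster of $\gamma$ lacks a trap with probability at most $e^{-\kappa m}$, and a union bound proves the claim.

*Capture.* With probability tending to 1, the claim holds together with the following:

* a $(\delta/2)$-grounded circuit $\Gamma$ lies in $B(2R')\setminus B(R')$;
* $B(10R')$ has at most $m^3$ important sites, by Eq. (5) and Markov's inequality;
* all $(1/2-\delta/2)$-open clusters meeting $B(10R')$ have diameter less than $R'$, by P2.

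Let $S$ be the set of sites in $B(7R')$ that belong to, or are adjacent to, a $p_-$-open cluster containing a trap.

Every $p_+$-open path $\gamma$ from $B(2R')$ to $\partial B(7R')$, stopped on arrival, meets $S$. To see this, prune $\gamma$ between its initial piece up to $\partial B(3R')$ and its final piece from $\partial B(6R')$. The pruned path spans a distance $3R'$, and at most $m^3$ of its interior sites are $p_-$-closed. It therefore has a $p_-$-open stretch of diameter at least $R'/m^3\ge m^2s$. This stretch is adjacent to $\gamma$, and its cluster contains a trap.

A carrier that starts in $B(R')$ must hit $\Gamma$ before escaping. By the barrier estimate, except with negligible probability, it then uses only $p_+$-open sites until it is killed or reaches $\partial B(7R')$. So it must visit $S$ in order to escape.

At a site of $S$, the carrier is either in the cluster with the trap or one downhill hop from it. That hop has rate 1, and the total hopping rate is at most 6. With probability at least $1/6$, the carrier therefore enters the cluster or is killed at the next event.

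Once inside, it can escape only by leaving the surrounding $(1/2-\delta/2)$-open cluster, which lies in $B(9R')$. The barrier estimate makes this negligible. The escape probability is thus at most $5/6+o(1)$, and $B(R')$ is good, with $R'=m^{7+o(1)}R_*$.

### An energy estimate

For larger $b$ the carrier passes through many correlation volumes before capture. We control this with a deterministic estimate, based on Widman's hole-filling argument [14].

Given $M\ge1$, call a self-avoiding path *conducting* if $\sum_x1/\tau_x\le M$ along it, and *blocking* if $\sum_x\tau_x\le M$. Let $R\ge20\rho$ be a multiple of $\rho$. The closed $R\times R$ squares with corners in $R\mathbb Z^2$ are called *tiles*. Put $A=C_1M^2\ln R$ and $J=2\lceil A^2\rceil$, where $C_1$ is a large absolute constant.

**Lemma.** *The box $B(JR/2)$ is good if the following hold in $B(2JR)$.*

*(H1) Every $3\rho\times\rho$ and $\rho\times3\rho$ rectangle with corners in $\rho\mathbb Z^2$ has a conducting and a blocking crossing in the long direction.*

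*(H2) Every tile contains a conducting path that starts at a trap and has diameter greater than $3\rho$.*

*Proof.* Choose one crossing of each kind in each rectangle. Their unions form a conducting grid and a blocking grid. The components of the complement of either grid have diameter at most $3\rho$.

Let $u(x)$ be the probability of leaving $B(JR)$ before $\zeta$. In that box,

$$\sum_yc_{xy}\,[u(y)-u(x)]=\tau_xu(x)/t.\tag{11}$$

For a set $D$, define

$$\mathcal E(D)=\sum_{xy\subset D}c_{xy}[u(x)-u(y)]^2+\sum_{x\in D}\tau_xu(x)^2/t .$$

Let $Q^*$ be the union of a tile $Q$ and its eight neighbours. We first show that, for $Q^*\subset B(JR)$,

$$\max_Qu^2\le CM\ln R\;\mathcal E(Q^*).\tag{12}$$

By Eq. (11) and the maximum principle, it suffices to bound $u$ on the conducting grid within distance $3\rho+1$ of $Q$. Along a conducting path, Cauchy–Schwarz bounds the squared change of $u$ by $2M$ times the energy of the path.

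For each point of $\rho\mathbb Z^2$, choose as a node an intersection of the two crossings whose rectangles have their lower left corner there. Adjacent nodes are joined along two crossings, and each bond is used a bounded number of times. Resistances in a square grid of unit resistors are at most logarithmic in its side. So the squared difference of $u$ between any two nodes near $Q$ is at most $CM\ln R\;\mathcal E(Q^*)$.

The path in (H2) meets the grid, and $u^2\le\mathcal E(Q^*)$ at its trap. This proves Eq. (12).

Next let $\varphi(x)=\min\{1,\max\{0,\,j+2-|x|/R\}\}$, with $2\le j\le J-5$. Set $f=\varphi$ on the blocking grid. On each complementary component, let $f$ be constant and equal to one of the values of $\varphi$ there.

Then $f=1$ on $B(jR)$, and $f$ varies only in the shell between $B(jR)$ and $\partial B((j+3)R)$, vanishing beyond it. Its increments are at most $4\rho/R$ and occur only on bonds touching the blocking grid. Each tile meets $O(R^2/\rho^2)$ crossings, so

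$$\sum_{xy\subset Q}c_{xy}[f(x)-f(y)]^2\le CM.$$

Multiplying Eq. (11) by $f^2u$ and summing shows that the total energy of $fu$ equals $\sum_{xy}c_{xy}u(x)u(y)[f(x)-f(y)]^2$. Writing $\mathcal E_j=\mathcal E(B(jR))$ and using Eq. (12), we obtain

$$\mathcal E_{j-2}\le\mathcal E_j\le CM\sum_{Q\text{ in the shell}}\max_Qu^2\le A\,(\mathcal E_{j+4}-\mathcal E_{j-2}).$$

Thus $\mathcal E_{j-2}\le\frac A{A+1}\mathcal E_{j+4}$. Since $u\le1$, the same chain gives $\mathcal E_j\le CMJ$.

Iterating about $J/12$ times yields $\mathcal E_{J/2+2}\le CMJe^{-A/7}$. By Eq. (12), $u\le1/2$ on $B(JR/2)$ once $C_1$ is large. ∎

### Upper bound for $b\ge91/36$

Now $R_*=m^{o(1)}\ell\,(n/\ell^{91/48})^{1/2}$. Choose

$$\delta=m\theta,\qquad L=L(\delta)=m^{-4/3+o(1)}\ell,\qquad\ell'=m\ell,\qquad\rho=4m^2\ell,\qquad M=m^{10}.$$

By Eq. (2), $1/\tau_x\le C$ on $(1/2+\theta)$-open sites, and $1/\tau_x\le e^{-\kappa m}$ on $p_-$-open sites.

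*Verification of (H1).* Consider the strip $[0,3\rho]\times[0,3\ell']$. By P2, w.o.p. there is a $(1/2+\theta)$-open long crossing $\gamma$ of $[-3\ell',3\rho+3\ell']\times[\ell',2\ell']$. Prune it between its initial piece up to abscissa $-\ell'$ and its final piece from abscissa $3\rho+\ell'$.

W.o.p. the nearby $p_-$-open clusters have diameter less than $\ell'/2$, so the pruned path contains a long crossing of the strip. By Eq. (5), the expected number of important sites in the rectangle containing $\gamma$ is at most $m^{17/3+o(1)}$. Hence, with probability at least $1/2$, the strip has a $(1/2+\theta)$-open crossing on which all but $m^6$ sites are $p_-$-open.

This event depends only on the strip, and a $3\rho\times\rho$ rectangle contains $m$ disjoint strips. So w.o.p. the rectangle has such a crossing, and that crossing is conducting. Replacing every label $U_x$ by $1-U_x$ and using Eq. (2) gives a blocking crossing in the same way.

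*Verification of (H2).* By P1, a $(1/2+\theta)$-open path $\gamma$ joins $B(z,L)$ to $\partial B(z,6\rho)$ with probability at least

$$\kappa\,\pi(L(\theta))/\pi(L)=m^{-5/36+o(1)}.$$

By FKG and Eq. (10), the same order of probability remains if $B(z,9L)$ is also required to be rich.

Equation (5) shows that $B(z,6\rho)$ has more than $m^9$ important sites with probability at most $m^{-2}$. W.o.p. the $p_-$-open clusters meeting $B(z,7\rho)$ have diameter less than $\rho/2$. All the desired conditions therefore hold together with probability at least $1/m$.

These conditions depend only on the open sets at the levels $p_-$, $1/2+\theta$ and $p_+$. Given them, the cluster $A_1$ of the circuit within $B(z,9L)$ contains a trap with probability at least

$$\tfrac12\min\{1,\;L^{91/48}/(mn_1)\}.$$

Prune $\gamma$ between $A_1$ and its final piece from $\partial B(z,5\rho)$, and extend the result inside $A_1$ to the trap. After erasing loops, this is a conducting path in $B(z,7\rho)$ of diameter greater than $3\rho$.

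Such a path thus exists with probability at least $m^{-5}\ell^{91/48}/n$, and its existence depends only on $B(z,7\rho)$. Take

$$R=m^3\rho\,(n/\ell^{91/48})^{1/2}=m^{5+o(1)}R_*.$$

A tile contains $\kappa m^6n/\ell^{91/48}$ disjoint boxes of radius $7\rho$, so (H2) holds w.o.p.

The Lemma now gives a good box with $R'=JR/2\le m^CR_*$. This completes the proof of the Theorem. ∎

### Fixed temperature

The same tools settle the limit $t\to\infty$ at fixed $\theta<1$ for the exponential DOS:

$$\kappa\,t^\theta(\ln t)^{-\theta}\le\langle|X_t|^2\rangle\le t^\theta(\ln t)^C.\tag{13}$$

The exponent is the one expected from Refs. [5,6]. We include the proof because it rules out a late transition to normal transport.

Here $\tau_x=(2U_x)^{-1/\theta}\ge2^{-1/\theta}$. Comparison with a homogeneous network gives $g(x,x)\le C2^{1/\theta}\ln t$. By Eq. (7),

$$P_0(X_t=x)\le\min\{1,\;CU_x^{-1/\theta}\,t^{-1}\ln t\}.$$

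The average of the right side is at most $C(t^{-1}\ln t)^\theta$. Summing over a box of radius $\kappa(t/\ln t)^{\theta/2}$ gives the lower bound.

For the upper bound, take $\rho=(\ln t)^2$, $M=C\rho^2$ and $R=\rho\,t^{\theta/2}$, with $C$ depending on $\theta$. Every self-avoiding path with $O(\rho^2)$ sites is conducting, and every $(1/4)$-closed crossing is blocking. A rectangle lacks such a crossing, or the central half of a tile lacks a trap, with probability at most $Ce^{-\kappa\rho}$. So (H1) and (H2) hold with probability tending to 1, and Eq. (9) applies.

### The anomalous exponent

Equations (3) and (4) give $\ln|X_t|/\ln R_*\to1$ in probability. They also give

$$\boxed{\;\langle|X_t|^2\rangle=\theta^{o(1)}\times\begin{cases}n^{96/91},& b\le91/36,\\[2pt]\theta^{-5/36}\,n,& b\ge91/36.\end{cases}\;}\tag{14}$$

Define $\alpha(t)$ as the slope of this asymptotic law on a logarithmic plot. For the exponential DOS we have $n=2t^\theta$, and therefore

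$$\alpha(t)=\begin{cases}\dfrac{96}{91}\dfrac T{T_c},&t<t_\times,\\[8pt]\dfrac T{T_c},&t>t_\times,\end{cases}\qquad\ln t_\times\simeq\frac{91}{36}\,\frac{T_c}T\ln\frac{T_c}T.\tag{15}$$

For a Gaussian DOS of width $\sigma$ we have $\theta=k_BT/\sigma$ and $\ln n\sim\frac12\theta^2\ln^2t$. Then $\alpha(t)=\frac{96}{91}\theta^2\ln t$ before the crossover and $\alpha(t)=\theta^2\ln t$ after it, with

$$\ln t_\times\simeq\theta^{-1}\sqrt{\tfrac{91}{18}\ln(1/\theta)}.$$

These slopes refer to the range of the Theorem, in which $n$ is a power of $1/\theta$.

## III. Discussion

We first explain the disagreement with Ref. [7]. There, the energy differences between a site and its $N_R$ neighbours are averaged as independent Laplace variables. Slow escape then needs $N_R$ independent rare events, which produces the exponent $N_RT/T_c$. In a landscape of site energies, however, all these differences contain the same $E_x$, and one deep site makes them all large.

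For the exponential DOS this can be checked directly. Let the neighbours have rate prefactors $K_j$ with sum $K_{\rm tot}$. The escape rate is

$$\Lambda=\sum_jK_j\min\{1,(U_0/U_j)^{1/\theta}\}.$$

It is always at least $K_{\rm tot}U_0^{1/\theta}$. It is at most $K_{\rm tot}(2U_0)^{1/\theta}$ when all $U_j\ge1/2$. Hence, for $K_{\rm tot}t\ge1$,

$$\frac{2^{-N_R-1}}{e}\,(K_{\rm tot}t)^{-\theta}\le\langle e^{-\Lambda t}\rangle\le\Gamma(1+\theta)\,(K_{\rm tot}t)^{-\theta}.$$

On any network with finitely many neighbours, $N_R$ therefore affects only the amplitude of the waiting-time tail. A single-site average also ignores returns to the same trap, whose importance was stressed in Ref. [15]. Our proof includes them.

The comparison extends to hops of all lengths. Let $K'$ be the sum of the rate prefactors of all longer hops. The full model and ours can be coupled to agree up to time $t$ with probability at least $1-K't$. So $\ln|X_t|/\ln R_*\to1$ also holds for the full model whenever $K't\to0$. In this window, before second neighbours become effective, Ref. [7] predicts $6T/T_c$ on the triangular lattice.

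The relation to the MTM is contained in $V(r)$. The MTM treats every trap as accessible, which amounts to $V(r)=r^2$. At low temperature the carrier can reach only traps connected to the percolation network.

Below the length $\ell$, this network has fractal dimension $d_f=91/48$, which gives the factor $2/d_f=96/91$. Above $\ell$, it is homogeneous and contains a fraction $\theta^{5/36+o(1)}$ of the traps. The MTM exponent then returns, with a larger amplitude.

Equation (14) does not give constant prefactors or a rate for the $o(1)$ term, and it is proved only for the triangular lattice. Universality suggests the same exponents on other planar lattices, and an early exponent $(2/d_f)T/T_c\approx0.79\,T/T_c$ in three dimensions. These extensions are conjectures.

## IV. Summary

We have obtained matching bounds on the displacement of a carrier in the quenched two-dimensional disorder model at low temperature. They cover a class of densities of states that includes the exponential and the Gaussian.

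For the exponential DOS, the anomalous exponent falls from $(96/91)T/T_c$ to $T/T_c$ when the displacement reaches $(T_c/T)^{4/3}$ lattice spacings. After the crossover, the mean-square displacement carries the factor $(T_c/T)^{5/36}$. The exponent is not proportional to the number of neighbours, and transport remains subdiffusive for every $T<T_c$.
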